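\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\newcommand{\tV}{\widetilde V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\law}{\stackrel{\rm law}{\longrightarrow}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of convergence to the infinite valley}

\vskip5pt

{\Large\bf for a recurrent random walk in random environment}

\bigskip

{\tt   }
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\sc Abstract:} Gantert, Peres and Shi showed that the empirical distribution
of a recurrent random walk in random environment, seen from the bottom of its
valley, converges in law in $\ell^1$ to the stationary distribution of
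Golosov's infinite valley. We give a short proof, under the same assumptions,
which uses no earlier result on localization. The walk is handled by solving
one Poisson equation, and the environment by computing one density. We also
recover the almost sure upper limit of the maximal local time.

\medskip

\noindent
{\sc R\'esum\'e:} Nous donnons une preuve courte du th\'eor\`eme de Gantert,
Peres et Shi sur la vall\'ee infinie. Elle repose sur la r\'esolution d'une
\'equation de Poisson et sur un calcul de densit\'e.

\section{Introduction and statement of the results}

Let the environment $\omega=(\omega_x)_{x\in\Z}$ be an i.i.d.\ sequence in
$(0,1)$, with law $P$ and expectation $E$. Given $\omega$, the random walk in
random environment (RWRE) is the Markov chain $(X_n)$ on $\Z_+$ which starts at
$0$, steps from $0$ to $1$, and steps from $x>0$ to $x+1$ or $x-1$ with
probabilities $\omega_x$ and $1-\omega_x$. We write $P_\omega$ and $E_\omega$
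for its law and expectation, and $\P$ for the joint law of environment and
walk. With $\rho_x:=(1-\omega_x)/\omega_x$, our standing assumptions are
\begin{equation}\label{ass}
E[\log\rho_0]=0,\qquad {\rm Var}(\log\rho_0)>0,\qquad
P[\delta\le\omega_0\le1-\delta]=1\ \hbox{ for some }\delta>0 .
\end{equation}
Discarding a null set, we have $|\log\rho_x|\le L:=\log\frac{1-\delta}{\delta}$
for all $x$. The walk is recurrent (Solomon \cite{solomon}) and lives on the
scale $(\log n)^2$ (Sinai \cite{sinai}).

We study the local times $\xi(n,x):=|\{0\le j\le n: X_j=x\}|$ and their maximum
$\xi^*(n):=\sup_x\xi(n,x)$. The two theorems below are due to Gantert, Peres
and Shi \cite{gps}. Our aim is a simpler proof of their main result,
Theorem \ref{main}. The first theorem is an application of it.

\begin{theorem}\label{lil}
Let $w<\frac12<M$ be the smallest and the largest point in the support of
$\omega_0$. Then, $\P$-a.s.,
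$$
\limsup_{n\to\infty}\frac{\xi^*(n)}{n}
=\kappa:=\frac{(2M-1)(1-2w)}{2(M-w)\min\{M,1-w\}}\,.
$$
\end{theorem}

The potential is the two-sided random walk $V$ with $V(0)=0$ and
$V(x)-V(x-1)=\log\rho_x$. The infinite valley $\tV$ of Golosov \cite{golosov}
is $V$ conditioned to be positive to the left of $0$ and non-negative to the
right. We recall its standard definition as an $h$-transform
(\cite{bertoin,bd}; see also Section \ref{s:remarks}). For $k,l\ge0$ let
$$
D_{k,l}:=\{V(x)>0\hbox{ for }-k\le x<0,\quad V(x)\ge0\hbox{ for }0<x\le l\}.
$$
Put $u_+(0)=u_-(0):=1$ and, for $y>0$,
\begin{equation}\label{udef}
u_+(y):=\sum_{j\ge0}P[D_{j,0},\,V(-j)\le y],\qquad
u_-(y):=\sum_{j\ge0}P[D_{0,j},\,V(j)<y].
\end{equation}
By duality, these non-decreasing functions are the renewal functions of the
strict descending and the weak ascending ladder heights of $V$. The ladder
heights are bounded, so by the elementary renewal theorem
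\begin{equation}\label{linear}
u_\pm(y)/y\ \hbox{ has a limit in $(0,\infty)$ as }y\to\infty .
\end{equation}
The functions $u_\pm$ are harmonic for the killed walks (see e.g.\
\cite[Lemma 3.1]{cc}): for $y\ge0$,
\begin{equation}\label{harm}
\begin{split}
u_+(y)&=E[u_+(y+V(1));\,y+V(1)\ge0],\\
u_-(y)&=E[u_-(y+V(-1));\,y+V(-1)>0].
\end{split}
\end{equation}
The law of $\tV$ is given, for measurable $F\ge0$ depending only on the
coordinates in $[-k,l]$, by
\begin{equation}\label{tV}
E[F(\tV)]=E\bigl[F(V)\,u_-(V(-k))\,u_+(V(l));\,D_{k,l}\bigr].
\end{equation}
From (\ref{udef}) and (\ref{tV}) we get
$\sum_{x\ge0}P[\tV(x)<m]\le u_+(m)u_-(m)$, and likewise for the sum over $x<0$.
Hence
\begin{equation}\label{summ}
\sum_{x\in\Z}E\bigl[e^{-\tV(x)}\bigr]\le2\sum_{m\ge1}e^{1-m}u_+(m)u_-(m)<\infty .
\end{equation}
So $e^{-\tV}$ is a random element of $\ell^1=\ell^1(\Z)$, whose norm we denote
by $\|\cdot\|$. The walk with conductance $e^{-\tV(x)}$ on the bond $(x,x+1)$
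has the stationary distribution
$$
\nu:=\Phi(e^{-\tV}),\qquad\hbox{where}\quad
\Phi(a)(x):=\frac{a(x-1)+a(x)}{2\|a\|}\,,\quad x\in\Z .
$$
Finally, let $R(x):=V(x)-\min_{0\le y\le x}V(y)$ for $x\ge0$, let
$h_n:=\log n+(\log n)^{1/2}$, and set
$$
c_n:=\min\{x\ge0: R(x)\ge h_n\},\qquad
b_n:=\min\Bigl\{x\ge0: V(x)=\min_{0\le y\le c_n}V(y)\Bigr\}.
$$

\begin{theorem}\label{main}
Assume {\rm(\ref{ass})}. Under $\P$, as random elements of $\ell^1$,
$$
\Bigl\{\frac{\xi(n,b_n+x)}{n},\ x\in\Z\Bigr\}\ \law\ \nu,\qquad n\to\infty .
$$
\end{theorem}

In particular $f(\xi(n,\cdot)/n)\law f(\nu)$ whenever $f$ is continuous and
shift-invariant on $\ell^1$. The maximal local time and the self-intersection
local time are examples.

The proof in \cite{gps} takes from \cite{golosov} three lemmas: on the hitting
time of $b_n$, on the exit time from the valley, and on the finite-dimensional
limit of the potential around $b_n$. It then cuts the walk into excursions from
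$b_n$ and estimates their number, their lengths and their local times.
Andreoletti \cite{andreoletti} had earlier obtained a law of large numbers for
the local times near the bottom of the valley. Comets, Loukianov and Loukianova
\cite{cll} also argue with excursions, and add a tightness theorem for the
environment when $\log\rho_0$ is arithmetic.

We keep from \cite{gps} the comparison with the walk reflected at $c_n$, but we
need neither Golosov's lemmas nor the excursions of the walk. An explicit
solution of the Poisson equation controls all local times at once, from any
starting point, so the hitting time of $b_n$ never has to be estimated. A
single formula for the law of the potential around $b_n$ then gives both its
limit and tightness, on the two sides of $b_n$ simultaneously.

\section{Proof of Theorem \ref{main}}

Throughout this section $n$ is large, and we write $h,b,c$ for $h_n,b_n,c_n$.
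The conductances of the valley, seen from its bottom, are
$$
a_n(x):=e^{-(V(b+x)-V(b))}\,\one_{\{0\le b+x<c\}},\qquad x\in\Z .
$$
We need one lemma about the walk and one about the environment.

\begin{lemma}\label{walk}
There are sets $G_n$ of environments such that $P[G_n]\to1$ and
$$
\sup_{\omega\in G_n}E_\omega\Bigl\|\frac{\xi(n,b+\cdot)}{n}-\Phi(a_n)\Bigr\|\to0 .
$$
\end{lemma}

\begin{lemma}\label{env}
We have $a_n\law e^{-\tV}$ in $\ell^1$.
\end{lemma}

Since $\Phi$ is continuous on $\ell^1\setminus\{0\}$, Lemma \ref{env} gives
$\Phi(a_n)\law\nu$. By Lemma \ref{walk}, the distance between $\Phi(a_n)$ and
$\xi(n,b+\cdot)/n$ tends to $0$ in $\P$-probability. Theorem \ref{main}
follows. \qed

\noindent{\it Proof of Lemma \ref{walk}.}

\noindent(i) {\it The barriers inside the valley are low.} Let
$h':=\log n-(\log n)^{1/2}>h/2$, let $c':=\min\{x\ge0:R(x)\ge h'\}$, and put
$$
G_n:=\{c\le h^3,\ \ R\ge h/2\hbox{ on }[c',c]\}.
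$$
By the central limit theorem, $V$ gains at least $h$ in $\lceil h^2\rceil$
steps with probability bounded away from $0$. The number of disjoint blocks of
that length in $[0,h^3]$ tends to infinity, so $P[c\le h^3]\to1$. Next,
$V(x)-V(c')\le R(x)-h'$ for $x\ge c'$. Hence, if $R<h/2$ somewhere in $[c',c]$,
then after the stopping time $c'$ the walk $V$ loses $h'-h/2$ before it gains
$h-h'$. By optional stopping, this has probability at most
$(h-h'+L)/(h'-h/2)\to0$. Thus $P[G_n]\to1$.

From now on fix $\omega\in G_n$. Then $b<c'$, because $R(b)=0$, and
\begin{equation}\label{barrier}
V(x)-V(y)\le h'\qquad\hbox{if }\ 0\le y\le x<b\ \hbox{ or }\ b\le x\le y<c .
\end{equation}
Indeed, in the first case $V(x)-V(y)\le R(x)<h'$. In the second case
$V(x)-V(y)=R(x)-R(y)$, which is less than $h'$ if $x<c'$, and less than $h/2$
if $x\ge c'$.

\medskip

\noindent(ii) {\it The Poisson equation.} Let $C(x):=e^{-V(x)}$ for $0\le x<c$,
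let $C(-1)=C(c):=0$, and put $\mu(x):=C(x-1)+C(x)$ for $0\le x\le c$. Let
$(Y_k)$ be the RWRE reflected at $c$ and started at $0$. Its transition matrix
is $Q(x,x+1)=C(x)/\mu(x)$, $Q(x,x-1)=C(x-1)/\mu(x)$. Its stationary
distribution $\pi$ is proportional to $\mu$, that is, $\pi(b+\cdot)=\Phi(a_n)$.

Fix $z\in[0,c]$ and let $f:=\one_{\{z\}}-\pi(z)$, so that $|f|\le1$ and
$\sum_y\mu(y)f(y)=0$. Define $g$ on $[0,c]$ by $g(0):=0$ and
\begin{equation}\label{gdef}
C(x)\bigl(g(x)-g(x+1)\bigr)=\sum_{y=0}^{x}\mu(y)f(y)
=-\sum_{y=x+1}^{c}\mu(y)f(y),\qquad0\le x<c .
\end{equation}
All three expressions vanish for $x=-1$ and $x=c$. Subtracting the equation at
$x-1$ from the one at $x$, we find $g-Qg=f$.

In absolute value, the first sum in (\ref{gdef}) is at most
$2\sum_{y\le x}C(y)$, and the second is at most $2\sum_{y\ge x}C(y)$. Use the
first if $x<b$ and the second if $x\ge b$. In either case (\ref{barrier}) gives
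$C(y)\le e^{h'}C(x)$ for each term, so $|g(x)-g(x+1)|\le2ce^{h'}$. Therefore,
for every $m\ge1$,
$$
|f+Qf+\dots+Q^{m-1}f|=|g-Q^mg|\le\max g-\min g\le2c^2e^{h'} .
$$
By the Markov property at time $j$,
$$
E_\omega\Bigl[\Bigl(\sum_{k=0}^nf(Y_k)\Bigr)^2\Bigr]
\le2\sum_{j=0}^nE_\omega\Bigl[f(Y_j)\sum_{k=j}^nf(Y_k)\Bigr]
\le4(n+1)c^2e^{h'} .
$$
Apply the Cauchy--Schwarz inequality and sum over $z$. With $\xi^Y$ denoting
the local time of $(Y_k)$, we obtain
\begin{equation}\label{Ybound}
E_\omega\Bigl\|\frac{\xi^Y(n,\cdot)}{n+1}-\pi\Bigr\|
\le2c(c+1)\Bigl(\frac{e^{h'}}{n}\Bigr)^{1/2}
\le4h^6e^{-\frac12(\log n)^{1/2}}\to0 .
\end{equation}

\noindent(iii) {\it Removing the reflection.} Let $(X_k)$ and $(Y_k)$ agree
until they hit $c$. Since $\mu$ is invariant,
$Q^k(b,c)\le\mu(c)/\mu(b)\le C(c-1)/C(b)\le e^{L-h}$ for all $k$. The walk must
visit $b$ before $c$, so it hits $c$ by time $n$ with probability at most
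$ne^{L-h}$, which tends to $0$. Replacing $\xi^Y$ by $\xi$ in (\ref{Ybound})
thus costs at most $2ne^{L-h}$. Replacing $n+1$ by $n$ costs at most $1/n$.
\qed

\noindent{\it Proof of Lemma \ref{env}.}

\noindent(i) {\it The law of the potential around $b$.} For $z\ge0$, let $p(z)$
be the probability that $(z+V(x))_{x\ge0}$ enters $[h,\infty)$ before
$(-\infty,0)$. For $y>0$, let
$$
\Gamma(y):=\sum_{j\ge0}P[j<c,\ R(j)<y].
$$
Let $k\ge1$ and $l\ge0$, and let $F\ge0$ depend only on the coordinates in
$[-k,l]$. We claim that
\begin{equation}\label{density}
E\bigl[F(V(b+\cdot)-V(b));\ k\le b<c-l\bigr]
\le E\bigl[F(V)\,\Gamma(V(-k))\,p(V(l));\,D_{k,l}\bigr],
\end{equation}
with equality if $h>L\max\{k,l\}$.

Fix $j\ge0$ and put $W(x):=V(j+k+x)-V(j+k)$. The event $\{b=j+k<c-l\}$ implies
that
\begin{itemize}
\item[(a)] $j<c$ and $R(j)<W(-k)$, the latter meaning that
$\min_{[0,j]}V>V(j+k)$;
\item[(b)] $W>0$ on $[-k,-1]$ and $W\ge0$ on $[0,l]$;
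\item[(c)] $(W(x))_{x\ge l}$ enters $[h,\infty)$ before $(-\infty,0)$.
\end{itemize}
If $h>L\max\{k,l\}$, the converse holds too. Indeed, by (a) and (b), $j+k$ is
the first minimum point of $V$ on $[0,j+k+l]$, so $R(j+k+x)\le W(x)<h$ for
$-k\le x\le l$. As $j<c$, this gives $c>j+k+l$, and then (c) gives $b=j+k$.

The restriction of $W$ to $[-k,l]$ has the same law as that of $V$. Given this
restriction, with $W(-k)=y$ and $W(l)=z$, the events (a) and (c) depend on
disjoint sets of the remaining increments. They have probabilities
$P[j<c,\,R(j)<y]$ and $p(z)$. Summing over $j$ proves the claim.

\medskip

\noindent(ii) {\it The limit of the density.} We show that for $y>0$ and
$z\ge0$,
\begin{equation}\label{limit}
\Gamma(y)p(z)\to u_-(y)u_+(z)\qquad\hbox{and}\qquad
\Gamma(y)p(z)\le2u_-(y)u_+(z),
\end{equation}
where the bound holds for all $n$ beyond some $n_0$ not depending on $y,z$.

Let $\tau$ be the exit time of $(V(x))_{x\ge0}$ from $[0,h)$. Before $\tau$ we
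have $R=V$. With probability $p(0)>0$ the exit is upwards, and then $c=\tau$.
Otherwise $R(\tau)=0$ and $R$ starts afresh. Summing the geometric series and
using monotone convergence, we get
$$
p(0)\,\Gamma(y)=\sum_{j\ge0}P[j<\tau,\ V(j)<y]\ \uparrow\ u_-(y),
\qquad h\uparrow\infty .
$$
By (\ref{harm}), the process $u_+(z+V(x))$, set to $0$ once $z+V$ has become
negative, is a martingale. Stopping it when $z+V$ leaves $[0,h)$ gives
$$
u_+(h)\,p(z)\le u_+(z)\le u_+(h+L)\,p(z),\qquad0\le z<h .
$$
The first inequality also holds for $z\ge h$, by monotonicity. Now $u_+(0)=1$,
and $u_+(h+L)/u_+(h)\to1$ by (\ref{linear}). Hence $p(z)/p(0)\to u_+(z)$, and
for large $n$ we have $p(z)/p(0)\le2u_+(z)$ for all $z$. This proves
(\ref{limit}).

\medskip

\noindent(iii) {\it Conclusion.} By (\ref{limit}), (\ref{tV}) and dominated
convergence, both sides of (\ref{density}) tend to $E[F(\tV)]$ when $F$ is
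bounded. The choice $F=1$ shows that $P[k\le b<c-l]\to1$. So the
finite-dimensional distributions of $a_n$ converge to those of $e^{-\tV}$, and
$P[b=0]\to0$.

Now apply (\ref{density}) to $F(V)=e^{-V(x)}$, with $(k,l)=(-x,0)$ if $x<0$ and
$(k,l)=(1,x)$ if $x\ge0$. The bound in (\ref{limit}) yields
$E[a_n(x);\,b\ge1]\le2E[e^{-\tV(x)}]$ for all $x$ and all $n\ge n_0$. Hence,
for every $\eps>0$,
$$
\limsup_{n\to\infty}P\Bigl[\sum_{|x|>K}a_n(x)>\eps\Bigr]
\le\frac2\eps\sum_{|x|>K}E\bigl[e^{-\tV(x)}\bigr],
$$
which tends to $0$ as $K\to\infty$, by (\ref{summ}). The restrictions to
$[-K,K]$ converge in law and the remainders are uniformly small in probability,
so $a_n\law e^{-\tV}$ in $\ell^1$. \qed

\section{Proof of Theorem \ref{lil}}

Let $\alpha:=w/(1-w)$ and $\beta:=(1-M)/M$, both in $(0,1)$, and let
$\psi(t):=2\sum_{i\ge0}(t\alpha^i+(1-t)\beta^i)$. This function is affine, and
$$
\frac{\psi(M)}{M}=\frac{\psi(w)}{1-w}=\frac{2(M-w)}{(2M-1)(1-2w)}\,,
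\qquad\hbox{so}\qquad\min_{[w,M]}\psi=\frac1\kappa\,.
$$

\noindent(i) {\it The upper bound.} Let $N(y)$ count the crossings of the bond
$(y,y+1)$, in either direction, during the first $n+1$ steps. For $y\ge1$, the
number of these steps from $y$ to $y+1$, minus $\omega_y\xi(n,y)$, is a
$P_\omega$-martingale with increments bounded by $1$. It vanishes if $y>n$. By
Azuma's inequality and the Borel--Cantelli lemma, it is a.s.\ $o(n)$ uniformly
in $y$. The crossings of a bond alternate in direction, so uniformly in
$y\ge1$,
$$
N(y)=2\omega_y\,\xi(n,y)+o(n),\qquad N(y-1)=2(1-\omega_y)\,\xi(n,y)+o(n).
$$
In particular $N(y)\ge\alpha N(y-1)-o(n)$ and $N(y-1)\ge\beta N(y)-o(n)$. Thus
for fixed $K$, uniformly in $x>K$,
$$
n+1\ge\sum_{i=0}^K\bigl(N(x+i)+N(x-1-i)\bigr)
\ge2\xi(n,x)\sum_{i=0}^K\bigl(\omega_x\alpha^i+(1-\omega_x)\beta^i\bigr)-o(n).
$$
The coefficient of $\xi(n,x)$ is at least
$(1-\max\{\alpha,\beta\}^{K+1})/\kappa$. For $x\le K$ we have $\xi(n,x)=o(n)$,
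since $\sum_{y\ge0}e^{-V(y)}=\infty$ makes the walk null recurrent. Letting
$K\to\infty$ gives $\limsup\xi^*(n)/n\le\kappa$.

\medskip

\noindent(ii) {\it The steepest valley.} As in \cite{gps}, consider
$\bar a(x):=\alpha^x$ for $x\ge0$ and $\bar a(x):=\beta^{|x|}$ for $x<0$. We
have $\Phi(\bar a)(0)=1/\psi(M)$ and $\Phi(\bar a)(1)=1/\psi(w)$, and one of
these numbers is $\kappa$. We claim that $\bar a$ is in the support of
$e^{-\tV}$ in $\ell^1$, so that
\begin{equation}\label{support}
P\bigl[\sup\nolimits_x\nu(x)>\kappa-\eps\bigr]>0\qquad\hbox{for all }\eps>0 .
\end{equation}
Choose $A$ with $P[\|e^{-\tV}\|\le A]>0$. By (\ref{tV}), with positive
probability $|\tV+\log\bar a|\le1/K$ on $[-K,K]$. Condition on the values of
$\tV$ on $[-K,K]$, and delete the corresponding $2K$ increments. By (\ref{tV})
and the monotonicity of $u_\pm$, the conditional law of the remaining path is
at least $1/(u_-(\tV(-K))u_+(\tV(K)))$ times the law of $\tV$. So with positive
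conditional probability,
$$
\sum_{|x|>K}e^{-\tV(x)}\le A\max\bigl\{e^{-\tV(-K)},e^{-\tV(K)}\bigr\}.
$$
Taking $K$ large proves the claim.

\medskip

\noindent(iii) {\it The lower bound.} Let
$Z:=\limsup_n\one_{G_n}\sup_x\Phi(a_n)(x)$. Since $P[G_n]\to1$, Lemma \ref{env}
and (\ref{support}) give $P[Z\ge\kappa-\eps]>0$ for all $\eps>0$. Almost surely
$\liminf_{x\to\infty}V(x)=-\infty$, so altering finitely many $\omega_x$
changes only finitely many values of $R$. For large $n$ it therefore affects
none of $b_n$, $c_n$ and $\one_{G_n}$, and it moves $a_n$ by $o(1)$ in $\ell^1$
because $V(b_n)\to-\infty$. By Kolmogorov's 0--1 law $Z$ is a.s.\ constant,
hence $Z\ge\kappa$ a.s. For almost every $\omega$, Lemma \ref{walk} now gives a
subsequence along which $\xi^*(n)/n\to Z$ in $P_\omega$-probability. Thus
$\limsup\xi^*(n)/n\ge\kappa$, $P_\omega$-a.s. \qed

\section{Further remarks}\label{s:remarks}

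1. One may also define $\tV$ as the limit of $V$ conditioned on $D_{m,m}$, as
$m\to\infty$. The following argument from \cite{bd} shows that this gives
(\ref{tV}). Let $q_m(y):=P[y+V\ge0\hbox{ on }[0,m]]$. Splitting the path at its
first minimum point, we get
$$
q_m(y)=\sum_{j=0}^mP[D_{j,0},\,V(-j)\le y]\,q_{m-j}(0),\qquad\hbox{so}\qquad
\liminf_{m\to\infty}\frac{q_m(y)}{q_m(0)}\ge u_+(y).
$$
Given $D_{0,m}$, the first $l$ steps have density
$\one_{D_{0,l}}q_{m-l}(V(l))/q_m(0)$. The lower limit of these densities is at
least $\one_{D_{0,l}}u_+(V(l))$. This function has integral $1$ by
(\ref{harm}), so it is their limit in $L^1$. The negative half-line is
independent of the positive one and is treated in the same way, splitting at
the minimum point farthest from $0$.

\medskip

\noindent
2. Several of the ideas used above come from earlier work. The sequence $a_n$
and the statement of Lemma \ref{env} appear in \cite{cll}, for arithmetic
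$\log\rho_0$. The finite-dimensional part of that lemma is due to Golosov
\cite{golosov}, and first moment bounds for sums like $\|a_n\|$ are used in
\cite{andreoletti}. The limit of $p(z)/p(0)$ is studied in \cite{bd}, and the
limit of $p(0)\Gamma(y)$ reflects Tanaka's construction of the conditioned walk
by time reversal \cite{tanaka}. Conditions like (\ref{barrier}) go back to
Sinai \cite{sinai}, and Comets and Popov \cite{cp} relate the highest barrier
to the spectral gap of the reflected walk. The Poisson equation is a standard
tool for additive functionals of Markov chains, see \cite[Chapter 17]{mt}.

\end{document}
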